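# Sampling Cycles in Scale-Free Networks: Can Loopiness Be Measured?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the self-avoiding cycles of random scale-free networks with $N$ nodes and any degree exponent $\lambda>2$. Above the percolation threshold we prove that a cycle can be drawn almost uniformly, and the total number of cycles estimated to any relative accuracy, in polynomial time. The reason is that a fraction $N^{-O(1)}$ of all unions of disjoint cycles consist of a single cycle. We also prove that the distribution of cycle lengths is peaked at $h_*\asymp N$, with a polynomially small relative width, and that the cycles through a typical node follow the same distribution.

---

Many natural and social networks have power-law degree distributions [1]. Degrees, however, say little about the alternative routes that a net provides. Rozenfeld, Kirk, Bollt and ben-Avraham [2] therefore proposed to study $N_h$, the number of self-avoiding cycles of length $h$. From exactly solvable examples and simulations they argued that $N_h$ is sharply peaked at a length $h_*\sim N^\alpha$, and that it is *ergodic*: the number $N_h^{(i)}$ of $h$-cycles through node $i$ has the same shape for most $i$. They left open whether $\alpha$ reaches 1 in large random scale-free nets, and they put reliable, efficient sampling of cycles first among the remaining problems. Here we settle these questions for the Chung–Lu model [3].

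Give the nodes independent weights $W_i\ge1$ with $\Pr(W>x)=x^{1-\lambda+o(1)}$, $\lambda>2$. Form the net $G$ by linking each pair independently with probability
$$p_{ij}=\min\{1,\beta W_iW_j/N\}.$$
We assume $\beta\,\mathbb EW^2>1$, the condition for a giant component [4]. It is automatic when $\lambda<3$. Let $\mathcal M=\sum_hN_h$, let $h_*$ maximize $N_h$, and let $q_i$ be the fraction of cycles through $i$. A *2-regular subgraph* is a union of node-disjoint cycles. "Whp" means with probability tending to 1.

**Theorem.** *There are constants $c,C,\delta>0$ such that whp the following hold.*

*(i) At least a fraction $N^{-C}$ of the 2-regular subgraphs of $G$ are single cycles. A randomized algorithm, given only $G$ and $\epsilon$, runs in time polynomial in $N$ and $1/\epsilon$, draws a cycle within total variation distance $\epsilon$ of uniform, and with probability at least $3/4$ estimates $\mathcal M$ within a factor $1\pm\epsilon$.*

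*(ii) $h_*\ge cN$, so $\alpha=1$. All but a fraction $\exp(-N^{\delta/4})$ of the cycles have $|h-h_*|\le3N^{1-\delta/3}$.*

*(iii) $\sum_i\sum_h|N_h^{(i)}-q_iN_h|\le N^{1-\delta/7}\mathcal M$.*

Since $\sum_iq_i\ge cN$, part (iii) says that the local and global length distributions agree, up to a mean total variation error $O(N^{-\delta/7})$, at a node chosen with probability proportional to $q_i$.

The proof sets a few hubs aside and studies a gas of paths and cycles on the remaining nodes. We show that pinning the end of a path never multiplies the partition function by more than a constant. This allows all the cycles to be removed at polynomial cost. The hubs then join the paths into one cycle.

Fix $\kappa\in(1/(\lambda-1),1)$ and a small $\delta>0$, and put $K=\lfloor N^\delta\rfloor$, $D=N^{10\delta}$. We condition on the weights. We may assume that their empirical law and mean converge, that $\max W_i\le N^\kappa$, and that there are $K$ nodes with weights in $[D,D^2]$. These are the *hubs*. For small $\delta$, every link at a hub has $p_{ij}=\beta W_iW_j/N$, and whp no two hubs are linked. A *bulk graph* is the random graph induced on a fixed node set that omits $O(K)$ nodes of total weight $o(N)$. We write $W(U)=\sum_{v\in U}W_v$. Unnumbered constants $c,C$ may change from line to line.

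Consider a graph in which a node may also carry up to two loose half-links, and a multiset $S$ of *pins*. A *state* consists of a set $F$ of links and loose half-links, and numbers $m_v\ge0$ of *free ends*, such that $\deg_Fv+m_v+S_v\in\{0,2\}$ for all $v$. It is a union of paths and of $X$ cycles. With $m=\sum_vm_v$ and $z_v=\tau W_v$, give it the weight
$$\xi^X\,e^{-s|m-m_0|}\prod_v\frac{z_v^{m_v}}{m_v!},\tag{1}$$
where $0\le\xi\le1$, $N^{\delta/2-1}\le\tau\le2$ and $0\le s\le(\delta/50)\ln N$. Let $Z^S$ be the total weight and $\nu^S$ the normalized law, omitting $S$ when it is empty. The ratios $y_v=Z^v/Z$ are the *messages*.

Hats denote the *plain* ensemble, $\xi=1$ and $s=0$. In it $\hat{\mathbb E}m_v=z_v\hat y_v$, and, with $\partial_v=\partial/\partial z_v$,
$$\hat Z=\prod_{\text{links }uv}(1+\partial_u\partial_v)\prod_{\text{loose at }v}(1+\partial_v)\prod_v\Big(1+\frac{z_v^2}2\Big),\qquad \hat Z^S=\partial_S\hat Z .\tag{2}$$
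The Lieb–Sokal lemma [5] states that if polynomials $P,Q$ have no zeros with all real parts positive, then $P(\partial)Q$ has none either, or vanishes identically. It applies to (2). We need three facts.

**(F1)** The ratio $R=\hat Z^{S+x}/\hat Z^S$ has positive real part when all $z_v$ do. On substituting $z_ve^{\pm t}$ for $z_v$, with arbitrary signs, $\ln R$ maps the strip $|\mathrm{Im}\,t|<\pi/2$ into itself. The Schwarz–Pick lemma gives $\sum_vz_v|\partial_v\ln R|\le1$. Hence halving $\tau$ changes $R$ by at most a factor 2, and one pin changes the vector $(\hat{\mathbb E}m_v)_v$ by at most 1 in $\ell^1$. Adding a node produces a mixture of laws with at most two pins, so it changes this vector on the old nodes by at most 2.

**(F2)** The generating function of $m_U=\sum_{v\in U}m_v$ has no zeros in the right half-plane. It therefore factors into linear and quadratic terms with nonnegative coefficients. So $m_U$ is a sum of independent variables in $\{0,1,2\}$ and obeys Chernoff bounds. By Jensen's inequality, any law $\nu'\le e^b\hat\nu$ satisfies
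$$\tfrac12\hat{\mathbb E}m_U-2b\le\mathbb E'm_U\le2\hat{\mathbb E}m_U+2b.\tag{3}$$
The same holds with pins.

**(F3)** An *edit* adds or deletes one node together with its links and half-links. It changes $Z$ by a factor $N^{O(1)}$, because used links can be replaced by free ends without creating cycles. Likewise $N^{-C}\le y_v\le N^C$.

We first examine the limiting equation for the plain messages. Given $\tau\in[0,2]$ and a finite measure $\rho$ on $[0,\infty)$, draw $W$ and then a Poisson process $(y_j)$ of intensity $W\rho$. Put $z=\tau W$, $e_1=\sum y_j$, $e_2=\sum_{i<j}y_iy_j$, and
$$\Phi=\frac{z+e_1}{1+z^2/2+ze_1+e_2}.$$
Call $\rho$ a *fixed point* if $\int f\,d\rho=\beta\,\mathbb E[Wf(\Phi)]$ for all bounded continuous $f$. The strictly concave function $\beta\,\mathbb E[W(1-e^{-tW})]$ equals $t$ at a unique $t_*>0$. Its derivative $\chi(t)=\beta\,\mathbb E[W^2e^{-tW}]$ is below 1 there. Fix $0<\theta'<\theta<t_*$ with $\chi(\theta')<1$.

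**Lemma 1.** *There is $c_0>0$ such that every fixed point of bounded support with $\rho(0,\infty)>0$ has $\rho(c_0,\infty)>\theta$.*

*Proof.* The mass $\rho(0,\infty)$ equals $t_*$ if $\tau=0$, and $\beta\,\mathbb EW>t_*$ otherwise.

If all $y_j\le1$, then $\Phi\le1$. This is Bonferroni's inequality $e_1\le1+e_2$, with $z$ split into many small parts. If the largest point $y$ exceeds 1, then $\Phi\le(y+\sigma)/(1+y\sigma)\le y$, where $\sigma=z+e_1-y$.

Suppose that the top $\bar y$ of the support exceeds 1. Then $\Phi>\bar y-\eta$ requires a point above $\bar y-\eta$ and $\sigma=O(\eta)$. Taking expectations gives $\rho(\bar y-\eta,\infty)\le(\chi(t_*)+o(1))\,\rho(\bar y-\eta,\infty)$ as $\eta\to0$, which is impossible. So the support lies in $[0,1]$.

If the lemma failed, compactness would give fixed points with $\tau\to0$ and $0<\mu=\int y\,d\rho\to0$. Choose $L$ with $\beta\,\mathbb E[W^2;W\le L]>1$. Using $\Phi\ge e_1(1-z^2/2-ze_1-e_2)$ and $\int y^2d\rho\le\mu$, we obtain
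$$\mu\ge\mu\big(\beta\,\mathbb E[W^2;W\le L]-O(\tau+\mu)\big)>\mu,$$
a contradiction. ∎

Put $\rho_\tau=(\beta/N)\sum_vW_v\delta_{\hat y_v}$. A graph is *rich at $\tau$* if $\rho_\tau[c_0/2,\infty)\ge\theta$. A graph on a given bulk node set is *good* for the parameters in (1) if, for some $\tau'\in[e^{-s}\tau,e^s\tau]$, it is rich at $\tau'$ and
$$Z\ge e^{-\ln^3N}(\tau/\tau')^{m_0}\hat Z(\tau').\tag{4}$$
The next lemma is the central estimate. It is uniform in $\xi$, although we have no zero-free region for $\xi<1$.

**Lemma 2.** *Fix $A$ and $r$. There is $C=C(A,r)$ such that, for any fixed parameters, the following holds with probability at least $1-N^{-A}$. If the bulk graph $H$ is within $\ln^2N$ edits of a good graph, then*
$$Z^S(H-J)\le(Ce^{4s})^{|S|}Z(H-J)$$
*for all multisets $S$ of at most $r$ nodes and all sets $J$ of at most $r$ links.*

*Proof.* Adding a loose half-link at $v$ multiplies $Z$ by $1+y_v$, and $Z^S$ is at most the partition function with loose half-links at $S$. By a union bound, it suffices to fix $J$ and at most $r$ half-links, and to prove $\max_vy_v\le Ce^{4s}$ with failure probability $O(N^{1-A})$ for arbitrary $A$.

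Consider first any graph within $2\ln^2N$ edits of a good one, and let $b=\ln^4N$. By (4) and (F3), $\nu\le e^b\hat\nu$ and $\nu^i\le e^b\hat\nu^i$, where hats refer to the field $\tau'$. By (F1), the nodes with $\hat y_v\ge c_0/4$ have weight at least $(\theta-o(1))N/\beta$.

Let $ZM_{ij}$ be the weight of the states pinned at $i$ and $j$ in which these pins are not the two ends of one path. Converting a free end into a pin gives
$$e^{-s}z_jy_j\le\mathbb E_\nu m_j\le e^sz_jy_j,\qquad \sum_{j\in U}z_jM_{ij}/y_i\ge e^{-s}(\mathbb E_{\nu^i}m_U-1).$$
Apply (3) to both laws, and (F1) to compare their plain counterparts. With $\gamma=e^{-2s}/8$, we get
$$\sum_{j\in U}z_jM_{ij}/y_i\ge2\gamma\sum_{j\in U}z_jy_j-Cb .$$
Taking $U=B_i:=\{j\ne i:M_{ij}<\gamma y_iy_j\}$ shows that
$$\sum_{j\in B_i}W_jy_j\le N^{1-\delta/3}.\tag{5}$$
Let $c_1=c_0e^{-2s}/16$. Applied to the set $\{\hat y_j\ge c_0/4,\ y_j<c_1\}$, Eq. (3) shows that this set has weight $o(N)$. Hence
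$$\Gamma_i=\{j\ne i:\ y_j\ge c_1,\ j\notin B_i\}$$
has weight at least $\theta'N/\beta$, even after we remove the endpoints of $J$ from it.

Now attach to this graph a node $a$, with its random neighbor set $\mathcal N$ and $d\le2$ loose half-links. Put $g=z_a+d$ and $e_1=\sum_{j\in\mathcal N}y_j$. Listing the possibilities at $a$, and dropping the states in which $a$ closes a cycle, gives
$$y_a\le\frac{e^sg+e_1}{1+\gamma z_a^2+\gamma ge_1+\sum_{\{i,j\}\subset\mathcal N}M_{ij}}.\tag{6}$$
The term $e^sg$ contributes at most $Ce^{2s}$.

If $W_a>\ln^2N$, then with probability at least $1-N^{-A}$ the set $\mathcal N$ meets every $\Gamma_i$. In that case $\sum M_{ij}\ge\gamma c_1e_1/2$, so $y_a\le Ce^{4s}$.

Suppose that $W_a\le\ln^2N$. Let $n_i$ count the neighbors $j\in B_i$ with $y_j>N^{-\delta/6}$. By (5), $\mathbb En_i\le N^{-\delta/7}$. With probability at least $1-N^{-A}$, we have $|\mathcal N|\le\ln^3N$ and all $n_i\le n_0$, a constant depending on $A$. The messages below $N^{-\delta/6}$ then sum to at most $\eta=N^{-\delta/6}\ln^3N$. Let $i$ be a neighbor with the largest message, and put $B=e^s/\gamma$.

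If $y_i\le B$, then $\sum M_{jk}\ge\frac\gamma2e_1(e_1-(n_0+1)B-1)$, and (6) gives $y_a\le Ce^{3s}$. If $y_i>B$, let $\sigma$ be the sum of the other neighbors' messages outside $B_i$. Then
$$y_a\le\frac{y_i+e^s(g+\sigma)+n_iy_i+\eta}{1+\gamma y_i(g+\sigma)}\le(1+n_i+\eta)y_i .$$
If $\mathcal N$ meets $\Gamma_i$, then $\sigma\ge c_1$ and the middle expression is at most $Ce^{4s}$. Thus a large message is passed on only when $\mathcal N$ misses $\Gamma_i$, which for given $i$ has probability at most $e^{-\theta'W_a}$.

Let $C_0e^{4s}$ exceed all these bounds, and define $\psi(y)=\min\{(y/C_0e^{4s})^p,N^A\}$. Here $p$ is a small multiple of $\ln N$, chosen so that $(n_0+2)^p\le N^{\delta/8}$. Links to the disjoint sets $\{i\}$, $B_i$ and $\Gamma_i$ are independent, so
$$\mathbb E\,\psi(y_a)\le2+(1+o(1))\frac{\beta W_a}{N}e^{-\theta'W_a}\sum_iW_i\psi(y_i).$$

Let $\Psi_t$ be the maximum, over all fixed choices of $t$ deleted nodes, of the expectation of $\sum_aW_a\psi(y_a)$ on the event that the graph is within $\frac32\ln^2N+t$ edits of a good one. Deleting $a$ costs one more edit, and the links of $a$ are independent of the rest. Therefore
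$$\Psi_t\le CN+(\chi(\theta')+o(1))\Psi_{t+1}.$$
Since $\Psi_t\le CN^{A+1}$ always, $O(\ln N)$ iterations give $\Psi_0\le CN$. By Markov's inequality, some message exceeds $C_0e^{4s}N^{A/p}$ with probability $O(N^{1-A})$. Finally, $N^{A/p}$ is a constant. ∎

Richness and boundedness now reinforce each other as the field is lowered.

**Lemma 3.** *Whp, for all $\tau\in[N^{\delta/2-1},2]$, a bulk graph is rich at $\tau$ and satisfies, for every nonempty $S$,*
$$\hat Z^S/\hat Z\le(C\sqrt{|S|})^{|S|}.\tag{7}$$

*Proof.* For bounded Lipschitz $f$, put $\Delta_a(H)=f(\hat y_a)-\mathbb E[f(\hat y_a)\mid H-a]$. For $a'\ne a$ we have $\mathbb E[\Delta_a(H)\Delta_{a'}(H-a)]=0$. By (F1),
$$\sum_{a'\ne a}W_{a'}\,\mathbb E|\Delta_{a'}(H)-\Delta_{a'}(H-a)|\le C_f/\tau .$$
Thus $N^{-1}\sum_aW_a\Delta_a$ has second moment $O(N^{\kappa-1}+N^{-\delta/2})$. So whp it is $o(1)$ for each $f$ in a countable dense family, simultaneously at all dyadic $\tau$ in the range. We also assume the conclusion of Lemma 2, with $r=2$, at these fields.

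We prove by downward induction that $\rho_\tau[c_0,\infty)\ge\theta$ at dyadic $\tau$. At $\tau=2$ the messages are at most 1. At any later step, (F1) and the induction hypothesis make the graph rich, hence good for the plain ensemble, and Lemma 2 bounds the messages.

Suppose that the step failed along a sequence of graphs, and pass to limits of $\tau$ and $\rho_\tau$. In the plain ensemble $\hat y_a$ is exactly $\Phi$, evaluated on the neighbors' messages in $H-a$, except that $\hat Z^{ij}/\hat Z$ replaces $\hat y_i\hat y_j$. For bounded $W_a$, (F1) shows that this replacement has a vanishing effect in probability, and that deleting $a$ does not alter the limit of $\rho_\tau$. The neighbors' messages converge to the Poisson process. The limit is therefore a fixed point of bounded support. It has mass on $(0,\infty)$, by richness or because $\tau=2$. Lemma 1 now contradicts the assumed failure.

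By (F1), richness and the bound (7) for $|S|\le2$ extend to all $\tau$. For $|S|=r$, increase $z_v$ by $t$ on the support of $S$, and write the resulting ratio of partition functions as $q(t)=\prod_j(1+\alpha_jt)$. There are at most $2r$ factors, and $\mathrm{Re}\,\alpha_j>0$. Hence
$$\sum|\alpha_j|^2=2\sum(\mathrm{Re}\,\alpha_j)^2-\sum\alpha_j^2\le q'(0)^2+q''(0)\le Cr^2.$$
The coefficient of $t^r$ is thus at most $4^r(Cr)^{r/2}$. It is also at least $2^{-r}\hat Z^S/\hat Z$. ∎

From now on $\tau=K/N$. Let $Q_k$ be the sum of $\prod_vW_v^{m_v}/m_v!$ over the unpinned states with $k$ paths, and let $Q_k^0$ be the same sum over the states without cycles.

The polynomial $\hat Z(t)=\sum_kQ_kt^{2k}$ has only imaginary zeros, so the number of paths is a sum of independent Bernoulli variables. By Lemma 3 its mean lies between $ctN$ and $CtN$. An integer mean of such a sum is a mode [6]. So for each $k\in[K/2,2K]$ there is $\tau_k\in[\tau/C_1,C_1\tau]$ with
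$$Q_j\tau_k^{2j}\le Q_k\tau_k^{2k}\quad\text{for all }j.\tag{8}$$

**Lemma 4.** *Let $s=2\ln C_1$ and $m_0=2k_0$, with $K/2\le k_0\le2K$ fixed. Whp a bulk graph has $Z|_{\xi=0}\ge N^{-C}Z|_{\xi=1}$, with $C$ independent of $k_0$.*

*Proof.* Write $\langle\cdot\rangle$ for averages under $\nu$. Opening a cycle into a path shows that $\langle X\rangle\le\xi N^{C_2}$. So lowering $\xi$ from $N^{-C_2}$ to 0 costs at most a factor $e$, and we may assume $\xi\ge N^{-C_2}$.

Let $\varphi(H)=e^{-t}$, where $t$ is the number of edits separating $H$ from the graphs that are good at $\xi$. We claim that, for any function $0\le f\le N+1$ and any fixed $A$,
$$\mathbb E[\varphi\langle Xf(X)\rangle]\le\Lambda\,\mathbb E[\varphi\langle f(X+1)\rangle]+N^{-A},\qquad\Lambda=C\xi\ln N.\tag{9}$$

Call a node $x$ *light* if $\beta W_x\le N^{1-\kappa}$. The other nodes have total weight $o(N)$. If $t\le\ln^2N$, then richness, (4) and (F2) give at least $cK$ free ends on light nodes, except with $\nu$-probability $e^{-cK}$. If $t>\ln^2N$, then $\varphi$ is negligible.

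For distinct nodes $u,v,x,x'$, with $x,x'$ light, let $H^\circ=H-\{uv,ux,vx'\}$. Consider the states of $H^\circ$ pinned at these four nodes in which $u,v$ are the ends of a path with $\ell$ nodes, while $x,x'$ lie on different paths. Let $Z_\ell$ be their total weight, each multiplied by $f(X+1)$. Put $R_\ell=\mathbb E[\varphi(H^\circ)Z_\ell/Z(H^\circ)]$.

In a state of $H$, choose a cycle, one of its $2\ell$ directed links $uv$, and light free ends $x,x'$ on different paths. Delete $uv$ and turn these two ends into pins. Since $Z(H)\ge Z(H^\circ)$ and $\varphi(H)\le C\varphi(H^\circ)$, we have, up to negligible terms,
$$cK^2\,\mathbb E[\varphi\langle Xf(X)\rangle]\le C\xi\sum_\ell\frac1\ell\sum_{u,v,x,x'}p_{uv}z_xz_{x'}R_\ell .$$
Lightness gives $p_{uv}z_xz_{x'}\le(\tau^2N/\beta)\,p_{ux}p_{vx'}$.

Now insert the links $ux$ and $vx'$. This produces an unpinned state with the same weight and the same number of cycles. Given that state and $\ell$, the directed link $xu$ determines the whole operation, so there are at most $2N$ preimages. Moreover $Z(H)\le CZ(H^\circ)$ by Lemma 2, and by (F3) the exceptional graphs contribute negligibly. Therefore, again up to negligible terms,
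$$\sum_{u,v,x,x'}p_{ux}p_{vx'}R_\ell\le CN\,\mathbb E[\varphi\langle f(X+1)\rangle].$$
Since $\tau N=K$, summing over $\ell$ proves (9).

Taking $f(X)=(X-\Lambda)_+$ gives $\mathbb E[\varphi\langle(X-\Lambda)_+^2\rangle]\le2\Lambda$. Let
$$Y(\xi)=\ln\frac{Z|_1}{Z|_\xi}=\int_\xi^1\langle X\rangle\frac{d\xi'}{\xi'}.$$
By Lemma 3 and (8), whp $H$ is good, so that $\varphi=1$, as long as $Y\le\ln^2N$. Hence
$$\min\{Y(N^{-C_2}),\ln^2N\}\le C\ln N+\int_{N^{-C_2}}^1\varphi\,\langle(X-\Lambda)_+\rangle\frac{d\xi}\xi .$$
By Cauchy–Schwarz the last integral has mean $O(\sqrt{\ln N})$. Markov's inequality completes the proof. ∎

To use the hubs we must prescribe the number of paths exactly.

**Lemma 5.** *For each fixed $k_1\in[K/2,K]$, whp a bulk graph $H$ has $Q^0_{k_1}\ge N^{-C}Q_{k_1}$, with $C$ independent of $k_1$.*

*Proof.* Set aside $L=O(\ln N)$ nodes of bounded weight, leaving $H_0$. Apply Lemma 4 to $H_0$. By (8), the $k$-path term of $Z|_{\xi=0}$ is at most $e^{-s|k-k_0|}Q_{k_0}\tau^{2k_0}$. So some $k$ with $|k-k_0|\le C_3\ln N$ satisfies
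$$Q_k^0(H_0)\tau^{2k}\ge N^{-C}Q_{k_0}(H_0)\tau^{2k_0}.$$
Choose $k_0=k_1+\lceil C_3\ln N\rceil$, so that $k\ge k_1$.

Restore the $L$ nodes one at a time. We show that while $k>k_1$, each new node $a$ has conditional probability at least $c$ of giving
$$Q^0_{k-1}(\text{new graph})\ge c\tau^2Q_k^0(\text{old graph}).\tag{10}$$
When it does, we lower $k$ by one. Otherwise we keep $k$, and $Q^0_k$ does not decrease.

Throughout this process, (8) and (F3) show that the law of the cycle-free $k$-path states is at most $e^{\ln^4N}\hat\nu$, at the field $\tau_{k_0}$. By (3) and richness, the nodes $x$ with mean number of ends at least $cz_x$ have total weight at least $cN$. For each such $x$, bias the law by $m_x$, pin an end at $x$, and apply (3) again. This gives nodes $x'$, of total weight at least $cN$, such that the mean number of pairs of ends at $x,x'$ on different paths is at least $cz_xz_{x'}$.

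The node $a$ has bounded mean degree, so its neighbor set is exactly $\{x,x'\}$ with probability at least $cW_xW_{x'}/N^2$. Summing over these pairs, and joining the two paths through $a$, proves (10). If $L$ is a large enough multiple of $\ln N$, then whp $k$ reaches $k_1$, at a total cost $N^{O(1)}$.

It remains to bound $Q_{k_1}(H)$ from above. At the field $\tau_{k_0}$, restoring a node multiplies $\hat Z$, in conditional expectation, by at most $C+C\hat{\mathbb E}m^2/K^2$. This is bounded, by Lemma 3, (F1) and (F2). So whp $\hat Z(H)\le N^C\hat Z(H_0)$. With (8), this gives $Q_{k_1}(H)\tau^{2k_1}\le N^CQ_{k_0}(H_0)\tau^{2k_0}$. ∎

We now prove part (i). Let $H$ be $G$ without its hubs. From here on, hats refer to the field $\tau_K$.

First we find a large family of cycle-free states whose ends are well spread. Apply Lemma 5 with $k_1=K-j$, where $j$ is a large constant. Consider the weight (1) with $\xi=0$, $m_0=2k_1$, and the steep slope $s=(\delta/50)\ln N$. By Lemma 5 and (8), $H$ is good, and the terms with $|k-k_1|>j$ carry a vanishing share of $Z$. So some $k\in[K-2j,K]$ carries a share bounded below, and
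$$Q_k^0\ge N^{-C}Q_K.\tag{11}$$
For a random cycle-free $k$-path state, and any multiset $S$ with $|S|\le2K$, we claim that
$$\Pr(\text{the free ends include }S)\le\prod_{x\in S}(CK\tau W_x).\tag{12}$$
By (11) and (8), this law is at most $N^{C_4}\hat\nu$. If $|S|$ exceeds a constant $r$ with $N^{C_4/r}\le\sqrt K$, then (12) follows from (7). If $|S|\le r$, it follows from Lemma 2, because $e^{5s}\le K$.

Now expose the links at the hubs. Fix $k$ hubs, and let $\mathcal Y$ count the cycles that alternate between these hubs and the paths of a cycle-free $k$-path state. A state has $2^{k-1}k!(k-1)!/\prod_vm_v!$ such arrangements, so
$$\mathbb E\mathcal Y=2^{k-1}k!(k-1)!\,Q_k^0\prod_{k\text{ hubs}}\Big(\frac{\beta W_v}N\Big)^2\ge N^{-C}T,$$
where
$$T=\frac{(2K)!}{2^K}\,Q_K\prod_{\text{all hubs}}\Big(\frac{\beta W_v}N\Big)^2 .$$
Arrangements with disjoint sets of hub links occur independently. A hub link at $x$ has probability at least $\beta DW_x/N$. Summing over the sets of shared links and using (12) gives
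$$\frac{\mathrm{Var}\,\mathcal Y}{(\mathbb E\mathcal Y)^2}\le\sum_{n\ge1}\Big(\frac{CK^3}D\Big)^n=o(1).\tag{13}$$
Thus $\mathcal M\ge N^{-C}T$ whp.

For the upper bound, let $n(\omega)$ count the 2-regular subgraphs of $G$ that induce the state $\omega$ on $H$. If $\omega$ has $k$ paths, we choose $k$ hubs and assign two ends to each, in at most $(2k)!/(2^k\prod_vm_v!)$ ways for each choice of hubs. By (8), $\prod_vW_v^{m_v}/m_v!\le(N+1)Q_K\tau_K^{2(K-k)}\hat\nu(\omega)$. Since $(2K)!/(2k)!\ge(2K/e)^{2(K-k)}$, each unused hub costs a factor at most $C/D^2$ relative to $T$. As $(1+C/D^2)^K\le2$, we obtain
$$\mathbb E[n(\omega)\mid H]\le CNT\,\hat\nu(\omega).\tag{14}$$
Summing over $\omega$ and applying Markov's inequality proves the first statement of (i).

The same bound, up to a factor $N^{O(1)}$, holds for the number of subgraphs made of disjoint cycles and one path. Indeed, trim any end of the path that lies at a hub, and close the path through an extra hub of weight $N/\beta$, which is linked to every node of $H$.

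The algorithm uses Tutte's reduction to matchings [7]. Replace each node $v$ by two vertices $v',v''$, joined both by an edge and by a path of length three. Replace each link $e=uv$ by two adjacent vertices $e_u,e_v$, and join $e_v$ to $v'$ and $v''$, and likewise at $u$. Declare $e$ used when both $e_u$ and $e_v$ are matched to primed vertices.

Each 2-regular subgraph then corresponds to exactly $2^N$ perfect matchings. A matching that misses two vertices gives a subgraph of maximum degree at most two with at most one path, and each such subgraph arises at most $2^NN^{O(1)}$ times. The ratio of near-perfect to perfect matchings is therefore $N^{O(1)}$.

Jerrum and Sinclair [8] proved that, under this condition, perfect matchings can be sampled almost uniformly and counted to any relative accuracy in polynomial time. We draw 2-regular subgraphs until one is a single cycle. Multiplying the estimated number of 2-regular subgraphs by the observed acceptance rate estimates $\mathcal M$. Both tasks need only $\mathrm{poly}(N,1/\epsilon)$ samples. This proves (i).

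For (ii) and (iii), let $I_v$ indicate that $v\in H$ is covered by the state, and put $\pi_v=\hat{\mathbb E}I_v$. We claim that for any real $c_v\in[-1,1]$,
$$\hat\nu\Big(\Big|\sum_vc_v(I_v-\pi_v)\Big|>N^{1-\delta/3}\Big)\le2e^{-cN^{\delta/3}}.\tag{15}$$
In (2), replace $1+z_v^2/2$ by $e^{tc_v}+z_v^2/2$, with complex $|t|\le\tau_K/4$. The resulting polynomial has no zeros with all $\mathrm{Re}\,z_v>\tau_K/2$. The ratio $g_v(t)=\partial_v^2\hat Z/\hat Z$ is a product of two numbers with positive real part, and $g_v(0)=1-\pi_v$. The Schwarz lemma, applied to $\sqrt{g_v}$, gives $|g_v|\le9$ on the disc of half the radius.

Now $d\ln\hat Z/dt=\sum_vc_ve^{tc_v}g_v$. Cauchy's estimate bounds the second derivative by $CN/\tau_K$ for $|t|\le\tau_K/16$. Chernoff's method gives (15). Taking $c_v=1$, and using (14) and $\mathcal M\ge N^{-C}T$, proves the width bound in (ii). The hubs change a length by at most $K$.

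To locate the peak, lower $\beta$ slightly, keeping $\beta\,\mathbb EW^2>1$. Whp the giant component is unique, and deleting any $\epsilon N$ nodes, for small fixed $\epsilon$, leaves a component with two thirds of its size [4]. Run a depth-first search in it until the finished and unvisited sets are equal in size. The stack separates these sets, so it is a path of linear length (compare [9]).

Restoring $\beta$ whp adds $cN$ disjoint chords to this path. The resulting subgraph has maximum degree three and $2^{cN}$ even subgraphs, all of them 2-regular. By (i), $\mathcal M\ge2^{cN}N^{-C}$. The net has $O(N)$ links, so at most $(C/\epsilon)^{\epsilon N}$ cycles are shorter than $\epsilon N$. Hence $h_*\ge cN$.

For (iii), define $\Theta=\sum_{v\in H}(I_v-\pi_v)(I_v'-\pi_v)$ for two 2-regular subgraphs. We bound the expected number of pairs with $|\Theta|>N^{1-\delta/3}$. Pairs sharing fewer than $r$ hub links contribute at most $N^{O(r)}T^2e^{-cN^{\delta/3}}$, by (14) and (15). The other pairs contribute at most $CN^2T^2\sum_{n\ge r}(CK^3/D)^n$, by (14) and (7), exactly as in (13).

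Choose a large constant $r$. Then whp two independent uniform cycles satisfy $|\Theta|\le N^{1-\delta/3}$, except with probability $N^{-5}$. The mean of $\Theta$ over pairs of $h$-cycles is $\sum_v(N_h^{(v)}/N_h-\pi_v)^2$. Treating separately the lengths with $N_h<N^{-2}\mathcal M$, we get
$$\sum_h\frac{N_h}{\mathcal M}\sum_{v\in H}\Big(\frac{N_h^{(v)}}{N_h}-\pi_v\Big)^2\le2N^{1-\delta/3}.$$
Replacing $\pi_v$ by the mean $q_v$ can only decrease the left side. Cauchy–Schwarz, with at most $K$ added for the hubs, proves (iii). ∎

Long cycles have been approached in several other ways. Klemm and Stadler [10] sampled them with a Markov chain, without a bound on its mixing time. Marinari, Monasson and Semerjian [11] introduced the 2-regular relaxation and the message equation used here, within the Bethe approximation. Bianconi and Marsili [12] computed ensemble averages of $N_h$ for scale-free nets. Those calculations already pointed to cycles of linear length. The recent spanning-tree estimators of Hoppe and Schaub [13] are efficient only up to lengths of the order of the tree diameter.

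On the rigorous side, Garmo [14] determined the distribution of long-cycle counts in random regular graphs. Bai, Wu and Yan [15] used subgraphs with penalized path ends to find the limiting length of the longest cycle in sparse Erdős–Rényi graphs. Sampling by rejection from 2-factors was established for Hamilton cycles in random regular graphs [16] and in dense graphs [17]. The new approximation scheme for perfect matchings in arbitrary graphs [18] could replace Ref. [8] above, but it does not control the number of cycles in a sample. To our knowledge, no polynomial-time guarantee was known for counting or sampling all cycles of a sparse scale-free net.

Several of our tools are borrowed. Zero-freeness for degree-constrained subgraphs goes back to Heilmann and Lieb, and to Wagner [19]. Its use to bound influences follows Ref. [20]. Lowering the field in steps is modeled on local laws in random matrix theory [21].

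Some questions remain. Our exponent $C$ is not optimized, so the theorem does not by itself give a practical running time. The sampler estimates an individual $N_h$ to small relative error only when $N_h/\mathcal M$ is at least inverse polynomial. We have not proved that the peak is Gaussian, or that its width is of order $\sqrt N$. Finally, the proof uses independent links and hubs of polynomial degree, so it leaves open both the configuration model and Erdős–Rényi graphs.

---

[1] R. Albert and A.-L. Barabási, Rev. Mod. Phys. **74**, 47 (2002).

[2] H. D. Rozenfeld, J. E. Kirk, E. M. Bollt and D. ben-Avraham, arXiv:cond-mat/0403536.

[3] F. Chung and L. Lu, Ann. Comb. **6**, 125 (2002).

[4] B. Bollobás, S. Janson and O. Riordan, Random Struct. Alg. **31**, 3 (2007).

[5] E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981).

[6] J. N. Darroch, Ann. Math. Statist. **35**, 1317 (1964).

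[7] W. T. Tutte, Canad. J. Math. **6**, 347 (1954).

[8] M. Jerrum and A. Sinclair, SIAM J. Comput. **18**, 1149 (1989).

[9] M. Krivelevich and B. Sudakov, Random Struct. Alg. **43**, 131 (2013).

[10] K. Klemm and P. F. Stadler, arXiv:cond-mat/0506493.

[11] E. Marinari, R. Monasson and G. Semerjian, arXiv:cond-mat/0507525; E. Marinari and G. Semerjian, arXiv:cond-mat/0603657.

[12] G. Bianconi and M. Marsili, J. Stat. Mech. P06005 (2005).

[13] J. Hoppe and M. T. Schaub, arXiv:2611.07925.

[14] H. Garmo, Random Struct. Alg. **15**, 43 (1999).

[15] H. Bai, X. Wu and J. Yan, arXiv:2612.40658.

[16] A. Frieze, M. Jerrum, M. Molloy, R. Robinson and N. Wormald, J. Algorithms **21**, 176 (1996).

[17] M. Dyer, A. Frieze and M. Jerrum, SIAM J. Comput. **27**, 1262 (1998).

[18] OpenAI, *A fully polynomial randomized approximation scheme for perfect matchings in general graphs*, preprint (2026); C. Liu and B. Meng, arXiv:2610.26803.

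[19] O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. **25**, 190 (1972); D. G. Wagner, arXiv:0803.1659.

[20] Y. Alimohammadi, N. Anari, K. Shiragur and T.-D. Vuong, Proc. STOC (2021); Z. Chen, K. Liu and E. Vigoda, Proc. FOCS (2021).

[21] R. Bauerschmidt, J. Huang and H.-T. Yau, Commun. Math. Phys. **369**, 523 (2019).
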